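\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\NP}{\mathcal N(\mathbf P)}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\bS}{\overline{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}

\title{On the number of finite groups with prescribed Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be the largest exponent in the prime factorization of an integer $n$. In 1993 Pyber proved that at most $n^{75\mu+16}$ groups of order $n$ have a given family of Sylow subgroups. Blackburn, Neumann and Venkataraman lowered the coefficient $75$ to $97/4$, and to $8$ for soluble groups.

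We determine the best coefficient, which is $1$. The number of such groups is at most $n^{\mu+O(\sqrt\mu\log 2\mu)}$, whatever the Sylow subgroups are, and for each $\mu$ it exceeds $n^{\mu-\varepsilon}$ infinitely often.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $n=\prod_p p^{\mu_p}>1$ be an integer and put $\mu=\max_p\mu_p$. For each prime $p\mid n$ choose a group $P_p$ of order $p^{\mu_p}$, and write $\mathbf P=(P_p)_{p\mid n}$. Denote by $\NP$ the number of isomorphism classes of groups of order $n$ whose Sylow subgroups are isomorphic to the $P_p$. This quantity measures how far a finite group is from being determined by its Sylow subgroups, and we ask how large it can be.

When $n$ is squarefree, $\NP$ is the number of all groups of order $n$. Murty and Murty \cite{MM} showed that it is at most $\varphi(n)$, and Erd\H os, Murty and Murty \cite{EMM} that it exceeds $n^{1-\varepsilon}$ infinitely often. The general case was treated in 1993 by Pyber \cite{Py}, who proved
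\[\NP\le n^{75\mu+16}.\]
Together with the work of Higman and Sims on $p$-groups, this gave his bound $n^{(2/27+o(1))\mu^2}$ for the number of groups of order $n$. Blackburn, Neumann and Venkataraman \cite[Theorem 16.20]{BNV} obtained the exponent $\frac{97}{4}\mu+O(1)$, and their book also gives $8\mu+O(1)$ for soluble groups. For soluble groups with abelian Sylow subgroups, Venkataraman \cite{Ve} had obtained $7\mu+6$.

There has recently been much progress on $p$-groups and on the predominance of $2$-groups \cite{LQ,SX}, and on cubefree orders \cite{DJ}. For $\NP$ in general, the bound of \cite{BNV}, which is the one used in \cite{SX}, appears to be the best available. The true coefficient of $\mu$ has thus remained undetermined. We show that it equals $1$.

\begin{thm}\label{thm_upper}
There is an absolute constant $C$ such that, for every $n>1$ and every $\mathbf P$,
\[\NP\le n^{\mu+C\sqrt\mu\,\log(2\mu)}.\]
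\end{thm}

Summing over $\mathbf P$, we see that the number of groups of order $n$ is at most $n^{\mu+C\sqrt\mu\log(2\mu)}$ times the number of nilpotent ones. The matching lower bound is an adaptation of the result of \cite{EMM}.

\begin{thm}\label{thm_lower}
Let $\mu\ge1$ and $\varepsilon>0$. There are infinitely many $n$ with largest exponent $\mu$ such that $\NP\ge n^{\mu-\varepsilon}$ when all the $P_p$ are elementary abelian.
\end{thm}

The proof of Theorem \ref{thm_upper} uses the classification of finite simple groups, as does Pyber's. We do not compute $C$, and we do not claim that the secondary term is optimal.

The difficulty is the following. Suppose that a group is built from the top, one chief factor at a time. For an abelian factor $M$ one has to choose a module structure, and then an extension that fits the prescribed Sylow subgroup. The natural bound for each choice is about $|M|^\mu$, which leads to the exponent $2\mu$. We show that the two choices are essentially never expensive together. A module that resembles an earlier one is cheap to describe. A module that does not is told apart from the others by a few automorphisms of the Sylow subgroup, and these leave few extensions. For certain subgroups of $\Gamma\mathrm L_1(p^k)$ this balance fails slightly, and the loss is recovered at other primes.

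Throughout, $n$ and $\mathbf P$ are fixed, implied constants are absolute, and
\[L=\sqrt\mu\,\log(2\mu).\]
The letters $G,\Gamma,H$ denote groups whose order divides $n$. Dimensions of modules in characteristic $p$ are taken over $\F_p$.

We first list the results that we quote, and prove Theorem \ref{thm_lower}. We then construct the automorphisms mentioned above, count modules, and count extensions. These counts are applied to each factor of a chief series. Finally we control the accumulated excess and deduce Theorem \ref{thm_upper}.

\section{Results depending on the classification}

We use the following results.
\begin{enumerate}[(R1)]
\item A completely reducible subgroup of $\GL_k(p)$ has composition length at most $\frac83k\log_2p$ \cite[Theorem 1.4]{GPRV}, and has at most $p^{10k}$ conjugacy classes \cite{LP}.
\item A $p'$-group of automorphisms of a $p$-group $P$ has order at most $|P|^2$ \cite{PP}.
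\item A finite group whose Sylow subgroups can all be generated by $\mu$ elements can be generated by $\mu+1$ elements \cite{Gu,Lu}.
\item A finite group with $d$ generators and chief length $r$ has at most $r^2x^{d+O(1)}$ maximal subgroups of index $x$ \cite{Lub}.
\item There are at most two simple groups of a given order. A non-abelian simple group $T$ has even order, and $|\Out T|\le\log_2|T|$ (Kohl; see \cite[\S2]{GPRV}).
\end{enumerate}
We need one more property of simple groups.

\begin{lem}\label{lem_simple}
Let $T$ be a non-abelian simple group. Let $\Pi(T)$ be the product of the orders $|T|_p$ over the primes $p$ for which the Sylow $p$-subgroups of $T$ are cyclic. Then $\Pi(T)\ge|\Out T|$.
\end{lem}

\begin{proof}
Alternating groups, sporadic groups and the Tits group have $|\Out T|\le4$ and a Sylow subgroup of prime order at least $5$.

Let $T$ be of Lie type over $\F_q$, where $q=r^a$ with $r$ prime. Orders, tori and outer automorphism groups can be found in \cite{GLS}. If $aj\ge3$ and $r^{aj}\ne2^6$, Zsigmondy's theorem gives a prime $z_j$ modulo which $r$ has order $aj$, so that $z_j\ge aj+1$. For the indices $j$ in the table below, the Sylow $z_j$-subgroups of $T$ are non-trivial and cyclic.
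\[
\begin{array}{|l|c|l|}\hline
T & |\Out T|\le & j\\ \hline
\mathrm{PSL}_2(q) & 2a & 2\\
\mathrm{PSL}_d(q),\ d\ge3 & 2ad & d\text{ and }d-1\\
\mathrm{PSU}_d(q),\ d\ge3\text{ odd} & 2ad & 2d\\
\mathrm{PSU}_d(q),\ 4\mid d & 2ad & 2d-2\text{ and }d\\
\mathrm{PSU}_d(q),\ d\ge6,\ d\equiv2\ (\mathrm{mod}\ 4) & 2ad & 2d-2\text{ and }d/2\\
\mathrm{PSp}_{2d}(q),\ \Omega_{2d+1}(q),\ d\ge2 & 2a & 2d\\
\mathrm P\Omega^-_{2d}(q),\ d\ge4 & 8a & 2d\\
\mathrm P\Omega^+_{2d}(q),\ d\ge5 & 8a & 2d-2\\
\mathrm P\Omega^+_{8}(q) & 24a & 6\text{ and }3\\
{}^2B_2 & a & 4\\
G_2,\ {}^2G_2 & 2a & 6\\
{}^3D_4,\ F_4,\ {}^2F_4,\ E_6 & 6a & 12\\
{}^2E_6,\ E_7 & 6a & 18\\
E_8 & a & 30\\ \hline
\end{array}
\]
In each row the product of the $z_j$ is at least the bound for $|\Out T|$.

It remains to treat the groups for which one of the $z_j$ is not defined. For $\mathrm{PSL}_2(r)$ use the prime $r$, and for $\mathrm{PSL}_3(r)$ use $z_3\ge7$. The other groups are
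\[\mathrm{PSL}_2(8),\ \mathrm{PSL}_3(4),\ \mathrm{PSL}_3(8),\ \mathrm{PSL}_4(4),\ \mathrm{PSL}_6(2),\ \mathrm{PSL}_7(2),\]
\[\mathrm{PSU}_4(2),\ \mathrm{PSU}_6(4),\ \mathrm{PSp}_6(2),\ \mathrm P\Omega_8^+(2),\ \mathrm P\Omega_8^+(4).\]
For these, $|\Out T|$ is respectively $3,12,6,4,2,2,2,4,1,6,12$, and $\Pi(T)$ is divisible by $7,35,73,17,31,127,5,41,7,7,13$.
\end{proof}

\section{A construction explaining the exponent $\mu$}

The exponent $\mu$ comes from integers with many prime factors $p$ for which the numbers $p-1$ are essentially composed of a small common set of primes.

\begin{proof}[Proof of Theorem \ref{thm_lower}]
Fix $\mu$ and $K>2$, and let $x\to\infty$. Put
\[n=\prod_{p\le x}p^\mu,\qquad Q=\prod_{q\le x/K}q,\qquad g_p=\gcd(p-1,Q),\]
where $p$ and $q$ are primes. Then $\log n\sim\mu x$ and $\log Q\sim x/K$. We have
\[\log\frac{p-1}{g_p}=\sum_{q^j\mid p-1,\ j\ge2}\log q+\sum_{q\mid p-1,\ q>x/K}\log q.\]
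Sum this over $p\le x$. For any $Y$, the first term contributes at most
\[O_Y(x/\log x)+x\sum_{q^j>Y,\ j\ge2}q^{-j}\log q,\]
so its contribution is $o(x)$. The second term is non-zero only if $p=aq+1$ with $a<K$. By Brun's sieve there are $O_K(x/\log^2x)$ such primes, so it also contributes $o(x)$. Hence
\[\sum_{x/K<p\le x}\log g_p\sim(1-1/K)x.\]

Let $H=(\Z/Q\Z)^\mu$. It has $g_p^\mu$ characters with values in $\F_p^*$, so it has at least $g_p^{\mu^2}/\mu!$ inequivalent representations on $\F_p^\mu$. Form the groups
\[\Big(\prod_{x/K<p\le x}\F_p^\mu\Big)\rtimes H.\]
By the Schur--Zassenhaus theorem, two of them are isomorphic only if their families of representations are equivalent after an automorphism of $H$. Since $|\Aut H|\le Q^{\mu^2}$,
\[\log\NP\ge\mu^2x\big(1-2/K+o(1)\big).\]
Take $K>2\mu/\varepsilon$.
\end{proof}

The rest of the article is devoted to Theorem \ref{thm_upper}.

\section{A nilpotent subgroup and its action on the Sylow subgroups}

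The following construction is modelled on P. Hall's system normalizers, but does not require solubility.

\begin{defi}
Start from $H$, and run repeatedly through the primes $p\mid n$ in increasing order. At each step replace the current subgroup by the normalizer in it of one of its Sylow $p$-subgroups. The process stabilizes at a nilpotent subgroup $D(H)$, well defined up to conjugacy.
\end{defi}

A \emph{central section} of $H$ is a quotient $A/A_0$ of normal subgroups with $[A,H]\le A_0$. A subgroup $D$ \emph{covers} it if $A=(D\cap A)A_0$.

\begin{lem}\label{lem_D}
The image of $D(H)$ in a quotient $H/N$ is a conjugate of $D(H/N)$. The subgroup $D(H)$ maps onto every nilpotent quotient of $H$, and its normal closure is $H$. Both $D(H)$ and the Sylow normalizers of $H$ cover every central section.
\end{lem}

\begin{proof}
A surjection maps Sylow normalizers onto Sylow normalizers, which gives the first assertion. For the others, apply the following remarks to quotients of $H$. A nilpotent group is unchanged by the process. A Sylow normalizer of a non-trivial group is non-trivial. The centre of the initial group is kept at every step.
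\end{proof}

\begin{lem}\label{lem_Dp}
Let $S$ be a Sylow $p$-subgroup of $G$, let $O$ be its normal closure, and let $D=D(G)$. There is a nilpotent $p'$-subgroup $D_p\le N_G(S)$ with the following properties.
\begin{enumerate}[i)]
\item $D_pO=DO$.
\item Let $N/N'\cong T^m$ be a non-abelian chief factor of $G$, where $T$ has non-trivial cyclic Sylow $p$-subgroups. Then some element of $D_p\cap N$ acts on $(S\cap N)/(S\cap N')$ as $x\mapsto x^u$ with $u\not\equiv1\pmod p$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $H=N_G(S)\cap DO$, and let $D_p$ be the Hall $p'$-subgroup of $D(H)$. By the Frattini argument $H$ maps onto the nilpotent $p'$-group $DO/O$. Lemma \ref{lem_D} gives i).

For ii), put $R=S\cap N$, $\overline R=R/(S\cap N')$ and $J=N\cap O$. Then $J$ maps onto $N/N'$, and $R$ is a Sylow subgroup of $J$. Let $A$ consist of the elements of $N_J(R)$ that act on the abelian group $\overline R$ by a power map, and let $A_0$ consist of those that act trivially.

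By Burnside's normal complement theorem, $T$ induces a non-trivial $p'$-automorphism on its cyclic Sylow $p$-subgroup. Using the same automorphism in all $m$ factors, we see that $A/A_0$ contains a non-trivial $p'$-element.

Power maps commute with all automorphisms, so $A/A_0$ is a central section of $N_G(R)$. It is therefore covered by $N_G(S)$, which is a Sylow normalizer of $N_G(R)$. Since $A\le O$, it is covered by $H$. Thus $(A\cap H)/(A_0\cap H)\cong A/A_0$ is a central section of $H$, and $D(H)$ covers it. Taking the $p'$-part of a suitable element gives ii).
\end{proof}

Suppose that a $p'$-group $B$ acts on a $p$-group $R$. We write $[R]$ for the direct sum of the factors of a $B$-invariant subnormal series of $R$ with elementary abelian factors. By the theorems of Maschke and Jordan--H\"older, this $\F_pB$-module does not depend on the series.

If $V_1,\dots,V_j$ are $\F_pB$-modules, no two of which share a simple constituent, and in which all multiplicities are at most $c$, then Schur's lemma gives
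\begin{equation}\label{eq_schur}
\sum_i\dim\Hom_B(V,V_i)\le c\dim V
\end{equation}
for every $\F_pB$-module $V$.

There are too many possibilities for the action of $D_p$ on $S$. The next lemma replaces $D_p$ by a subgroup that is cheap to describe and separates constituents almost as well.

\begin{lem}\label{lem_B}
Let $P=P_p$. There is a list of at most $|P|^{O(\sqrt\mu)}$ $p'$-subgroups of $\Aut P$, each generated by $O(\log2\mu)$ elements, with the following property. Every nilpotent $p'$-subgroup $\Delta\le\Aut P$ contains a conjugate $B$ of a member of the list such that
\[\dim\End_B[P]\le\dim\End_\Delta[P]+\mu_p\sqrt\mu.\]
\end{lem}

\begin{proof}
Write $\Delta=\Delta_1\times\Delta_2$, where $\Delta_1$ involves the primes up to $\sqrt\mu$ and $\Delta_2$ the others. Let $\mathcal H$ be a unitary complex representation of $\Delta$ whose character is the Brauer character of $\End_{\F_p}[P]$. It has dimension $\mu_p^2$, and $\dim\mathcal H^B=\dim\End_B[P]$ for all $B\le\Delta$.

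Let $U$ be a subspace orthogonal to $\mathcal H^{\Delta_1}$, with orthogonal projection $\mathrm{pr}_U$. The mean of $\mathrm{tr}(\mathrm{pr}_U\, b\,\mathrm{pr}_U)$ over $b\in\Delta_1$ is zero. If $b$ fixes pointwise a subspace of $U$ of dimension $a$, the real part of this trace is at least $2a-\dim U$. Hence, for some $b$, the fixed vectors in $U$ have dimension at most $\frac12\dim U$. Iterating, we find $s=\lfloor2\log_2\mu\rfloor+1$ elements $b_1,\dots,b_s\in\Delta_1$ whose common fixed space is $\mathcal H^{\Delta_1}$.

In a non-trivial irreducible representation of the nilpotent group $\Delta_2$, some element $z$ acts as a scalar of prime order $r>\sqrt\mu$. For any $c\in\Delta_2$, the fixed spaces of $c,cz,\dots,cz^{r-1}$ are then independent. So the mean dimension of the fixed space of $c$ is at most the degree divided by $\sqrt\mu$. We can therefore choose $c\in\Delta_2$ whose fixed space in $(\mathcal H^{\Delta_2})^\perp$ has dimension at most $\mu_p^2/\sqrt\mu$. The group $B=\langle c,b_1,\dots,b_s\rangle$ satisfies the required inequality.

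It remains to count such tuples up to conjugacy. The kernel of the action of $\Aut P$ on the composition factors of $P/\Phi(P)$ is a $p$-group. By (R1) and the Schur--Zassenhaus theorem, $\Aut P$ has at most $|P|^{10}$ classes of $p'$-elements. This bounds the choices for $c$.

Now take the primes $r\le\sqrt\mu$, $r\neq p$, in turn. The $r$-parts of the $b_j$ generate an $r$-subgroup of the centralizer of the elements already fixed. Conjugating inside this centralizer, we move them into a fixed Sylow $r$-subgroup of it, which has order at most $|P|^2$ by (R2). The total number of choices is at most $|P|^{10+2s\pi(\sqrt\mu)}$, where $\pi$ counts primes, and $s\,\pi(\sqrt\mu)=O(\sqrt\mu)$.
\end{proof}

\section{Counting simple modules}

Let $M$ be a simple $\F_p\Gamma$-module of dimension $k\le\mu$, and let $\bG$ be the image of $\Gamma$ in $\GL(M)$. Let $F\trianglelefteq\Gamma$ be the preimage of the Fitting subgroup of $\bG$, and let $Z$ be the centre of that Fitting subgroup.

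By Clifford's theorem, $M$ is the sum of $t$ homogeneous $Z$-components, permuted transitively by $\Gamma$. On each component, $Z$ spans a field of order $p^f$. The component has some dimension $u$ over this field, and its stabilizer acts semilinearly. Thus $k=tuf$. Every prime dividing the order of the Fitting subgroup of $\bG$ divides $|Z|$, and hence divides $p^f-1$.

\begin{defi}
The module $M$ is \emph{semilinear} if $k=f$, and \emph{coprime} if $p\nmid|\bG|$.
\end{defi}

\subsection{A general bound}

\begin{prop}\label{prop_families}
The simple $\F_p\Gamma$-modules of dimension $k\le\mu$ can be divided into $p^{O(k\log2\mu)}$ families, such that $F$ and $f$ are constant on each family, and each family contains at most $p^{f\mu+10k}$ isomorphism classes.
\end{prop}

\begin{proof}
Fix a chief series of $\Gamma$ and put $\ell=\lceil3k\log_2p\rceil$. By (R1), $\bG$ has chief length at most $\ell$. Each of its chief factors is $\Gamma$-isomorphic to a factor of the fixed series whose order divides $|\GL_k(p)|$. The series has at most $\mu k^2\log_2p\le\mu k\ell$ such factors. So there are at most $(3\mu k)^\ell$ ways to select at most $\ell$ of them.

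The Fitting subgroup is the intersection of the centralizers of the chief factors, so this selection determines $F$. It leaves at most $2^\ell$ choices for the product $\rho$ of the primes dividing the order of the Fitting subgroup of $\bG$. Define a family by fixing $F$, $\rho$ and $f$.

Let $U$ be a simple $F$-submodule of $M$. It is a module for the largest nilpotent quotient of $F$ that involves only primes dividing $\rho$. This quotient has order at most $\rho^\mu\le p^{f\mu}$, so there are at most $p^{f\mu}$ choices for $U$. The kernel of $M$ is the intersection of the $\Gamma$-conjugates of the kernel of $U$. Hence $U$ determines the quotient $\bG$, which has at most $p^{10k}$ simple $\F_p$-modules by (R1).
\end{proof}

\subsection{Modules that are not semilinear}

For these modules the factor $p^{f\mu}$ will be offset by the following lemma.

\begin{lem}\label{lem_fixed}
Suppose that $M$ is not semilinear.
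\begin{enumerate}[i)]
\item If $M$ is not coprime and $\bS$ is a Sylow $p$-subgroup of $\bG$, then there is a central subgroup $Z_0$ of $\bS$, generated by at most two elements, with $\dim M^{Z_0}\le k-f$.
\item If $M$ is coprime, then every simple $D(\Gamma)$-constituent of $M$ has multiplicity at most $k-f$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g\in\F_p^*\,\bG$. If $g$ moves a component, its fixed space has codimension at least $uf$. Suppose that $g$ stabilizes a component $Y$ and is non-trivial on it. If it is linear over the field of $Y$, its fixed space has codimension at least $f$ in $Y$. Otherwise take a scalar $\lambda$ that does not commute with $g$. The fixed space of $g$ in $Y$ meets its multiple by $\lambda$ trivially, so it has codimension at least $uf/2$ in $Y$.

Thus, for $g\ne1$, the codimension of the fixed space is at least $f/2$. It is at least $f$ unless $u=1$ and $g$ acts trivially on all components but one.

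i) Take a central element $z\neq1$ of $\bS$. We may assume that $u=1$, so that $t\ge2$, and that $z$ is non-trivial on a single component $Y$. Then $\bS$ stabilizes $Y$ and the sum $Y'$ of the other components. It induces a cyclic group on $Y$.

Suppose that $\bS$ is trivial on $Y'$. Then its normal closure $O$ stabilizes every component. As $O$ is generated by the $O$-conjugates of $\bS$, it is trivial on $Y'$. It is then trivial on $Y$ by transitivity, a contradiction.

So some $z'\in\bS$ induces a non-trivial central element of the group induced by $\bS$ on $Y'$. This $z'$ is central in $\bS$. The fixed space of $Z_0=\langle z,z'\rangle$ has codimension at least $f/2$ in each of $Y$ and $Y'$.

ii) A constituent of dimension at least $2$ has multiplicity at most $k/2\le k-f$. Consider a constituent of dimension $1$, with character $\chi$. Recall that the normal closure of $D(\Gamma)$ is $\Gamma$. If $t\ge2$, some $g\in D(\Gamma)$ moves a component. If $t=1$, then $u\ge2$ and some $g\in D(\Gamma)$ is not a scalar of $\F_p$. In both cases the fixed space of $\chi(g)^{-1}g$ has codimension at least $f$.
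\end{proof}

\subsection{Semilinear modules}

A semilinear module can be identified with $E=\F_{p^k}$, with action
\[g\cdot v=c(g)\,\theta(g)(v).\]
Here $\theta:\Gamma\to\Gal(E/\F_p)$ is a homomorphism, and $c$ is a $1$-cocycle with values in $E^*$, on which $\Gamma$ acts through $\theta$. Cohomologous cocycles give isomorphic modules.

The kernel of $\theta$ is $F$. Indeed $F$ centralizes $Z$, which spans $E$, while $\bG\cap E^*$ is abelian and normal. So a family of Proposition \ref{prop_families} allows at most $k$ choices of $\theta$.

Put $e=|\theta(\Gamma)|$. The module is coprime exactly when $p\nmid e$. Write
\begin{equation}\label{eq_A}
E^*=A_0\times A_1,
\end{equation}
where $A_0$ is the Hall subgroup for the primes dividing $p^{k/e}-1$.

\begin{lem}\label{lem_semilinear}
Fix $\theta$ and put $D=D(\Gamma)$.
\begin{enumerate}[i)]
\item At most $kp^k|H^1(\Gamma,A_1)|$ semilinear modules with this $\theta$ have a given simple $D$-submodule $W$.
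\item Every semilinear module with this $\theta$ is generated by $k/e$ elements as an $\F_pD$-module.
\end{enumerate}
\end{lem}

\begin{proof}
i) The group $D\cap F$ acts on $E$ by the character $c$, so the characters of $D\cap F$ on $W\otimes E$ are the Galois conjugates of $c$. This leaves at most $k$ choices for $c$ on $D\cap F$. Since $D/(D\cap F)$ is cyclic, there are at most $kp^k$ choices for $c$ on $D$.

Write $c=c_0c_1$ according to \eqref{eq_A}. It suffices to show that $c_0$ is determined by its restriction to $D$. The group $\theta(\Gamma)$ fixes the elements of prime order of the cyclic group $A_0$, so it acts trivially on all composition factors of $A_0$. Hence $(A_0\times A_0)\rtimes\theta(\Gamma)$ is nilpotent. Two cocycles $c_0,c_0'$ define a homomorphism $(c_0,c_0',\theta)$ from $\Gamma$ to this group, under which $D$ and $\Gamma$ have the same image by Lemma \ref{lem_D}. If they agree on $D$, they therefore agree everywhere.

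ii) By Lemma \ref{lem_D}, some $g\in D$ has $\theta(g)$ of order $e$. The map $g$ is linear over $E_0=\F_{p^{k/e}}$, and $1,g,\dots,g^{e-1}$ are linearly independent by Dedekind's lemma. As $[E:E_0]=e$, the $E_0[g]$-module $E$ is cyclic. Multiply a generator by an $\F_p$-basis of $E_0$.
\end{proof}

\section{Counting extensions with prescribed Sylow subgroups}

\begin{defi}
A \emph{marking} of $\Gamma$ consists, for each $p\mid n$, of a homomorphism from $P_p$ onto a Sylow $p$-subgroup of $\Gamma$. Each of these homomorphisms is considered separately up to conjugation in $\Gamma$. A \emph{marked extension} of a marked group $\Gamma$ by $M$ is an extension $1\to M\to\Gamma'\to\Gamma\to1$, together with a marking of $\Gamma'$ that induces the given one.
\end{defi}

Fix $p$, write $P=P_p$, and fix a representative $\pi:P\to S$ of the marking of $\Gamma$ at $p$. Let $N$ be its kernel. In an extension $\Gamma'$, fix a Sylow $p$-subgroup $S'$ of the preimage of $S$, and put $R=S'\cap M$. The marking of $\Gamma'$ at $p$ can be represented by a surjection $\pi':P\to S'$ whose composite with $S'\to S$ is exactly $\pi$. We call such a surjection a \emph{lift}.

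Suppose that $R$ is abelian. Let $B\le\Aut P$ be a $p'$-group and $\beta:B\to\Aut R$ a homomorphism. A lift $\pi'$ is \emph{$\beta$-compatible} if for each $b\in B$ there is $g\in\Gamma'$ such that
\[\pi'(b(x))=g\pi'(x)g^{-1}\quad(x\in P),\qquad gyg^{-1}=\beta(b)(y)\quad(y\in R).\]
If such a lift exists, then $N$ is $B$-invariant and $R$ is a $(P\rtimes B)$-module. The group $B$ then acts on $Z^1(P,R)$ by $(b\alpha)(x)=\beta(b)\big(\alpha(b^{-1}(x))\big)$.

\begin{lem}\label{lem_lifts}
Let $\pi_1$ and $\pi_2$ be $\beta$-compatible lifts. Then $\pi_2$ is conjugate in $\Gamma'$ to $\alpha_0\pi_1$ for some $\alpha_0\in Z^1(P,R)^B$. If $\pi_1$ and $\pi_2$ agree on $N$, then $\alpha_0$ can be taken trivial on $N$.
\end{lem}

\begin{proof}
Write $\pi_2=\alpha\pi_1$ with $\alpha\in Z^1(P,R)$. Let $U$ be the group of elements of $N_{\Gamma'}(S')$ that act trivially on both $R$ and $S'/R$. For $h\in U$, the map
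\[\iota(h):x\mapsto h\pi_1(x)h^{-1}\pi_1(x)^{-1}\]
is a cocycle that depends only on $\pi(x)$. The map $\iota$ is a homomorphism, and conjugation by $h$ multiplies any homomorphism $P\to S'$ above $\pi$ by $\iota(h)$.

Let $b\in B$, and let $g_1,g_2$ be the corresponding elements for $\pi_1,\pi_2$. They induce the same automorphisms of $R$ and of $S'/R$, so $h=g_2g_1^{-1}\in U$. Now
\[\pi_2(b(x))=g_2\,\alpha(x)\pi_1(x)\,g_2^{-1}=\beta(b)(\alpha(x))\cdot h\,\pi_1(b(x))\,h^{-1}.\]
In additive notation, this says that $\alpha-b\alpha=\iota(h)$. Hence $\alpha_0=|B|^{-1}\sum_bb\alpha$ is $B$-invariant and $\alpha-\alpha_0\in\iota(U)$. The last assertion holds because the elements of $\iota(U)$ are trivial on $N$.
\end{proof}

\begin{prop}\label{prop_extensions}
Let $M$ be an $\F_p\Gamma$-module of dimension $k$. We count marked extensions of $\Gamma$ by $M$ up to equivalence of extensions.
\begin{enumerate}[i)]
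\item Let $\bS$ be the image of $S$ in $\GL(M)$. Let $Z_0$ be a central subgroup of $\bS$ with at most two generators, and put $w=\dim M^{Z_0}$. There are at most $p^{\mu w+2k}$ marked extensions.
\item Suppose that $S$ acts trivially on $M$, and fix $B$ and $\beta$. The number of marked extensions represented at $p$ by a $\beta$-compatible lift is at most
\[|\Hom_B([P],M)|\,/\,|H^1(\Gamma,M)|.\]
\end{enumerate}
\end{prop}

\begin{proof}
At primes other than $p$, the marking of $\Gamma$ lifts uniquely, by the Schur--Zassenhaus theorem. At $p$, a lift $\pi'$ restricts to some $\phi\in\Hom_P(N,M)$. As an extension of $S$ by $M$,
\[S'\cong(M\rtimes P)/\{(\phi(x)^{-1},x):x\in N\}.\]
Restriction to a Sylow $p$-subgroup is injective on $H^1(\Gamma,M)$ and $H^2(\Gamma,M)$. So $\phi$ determines the extension $\Gamma'$. Two lifts with the same $\phi$ differ by an element of $Z^1(S,M)$, and coboundaries come from conjugation by $M$.

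i) The number of marked extensions is thus at most $|\Hom_P(N,M)|\,|H^1(S,M)|$. Filtering $N$ by normal subgroups of $P$ with factors of order $p$, we get
\[\dim\Hom_P(N,M)\le\log_p|N|\cdot\dim M^P\le w\log_p|N|.\]
Let $S_0$ be the kernel of $S\to\bS$. In the same way, $\dim\Hom_S(S_0,M)\le w\log_p|S_0|$.

A cocycle $c$ on $\bS$ satisfies $(z-1)c(g)=(g-1)c(z)$ for $z\in Z_0$. If it vanishes on the generators of $Z_0$, it therefore takes its values in $M^{Z_0}$. Hence $\dim Z^1(\bS,M)\le2k+w\log_p|\bS|$. By inflation and restriction, $\dim H^1(S,M)\le2k+w\log_p|S|$. This proves i).

ii) Here $\phi$ is $B$-equivariant. For each $\phi$ that occurs, fix one compatible lift $\pi_1$. By Lemma \ref{lem_lifts}, the others are conjugate to maps $\alpha_0\pi_1$ with $\alpha_0\in\Hom(S,M)^B$.

A cocycle $c\in Z^1(\Gamma,M)$ defines a self-equivalence of $\Gamma'$, which adds $c|_S$ to $\alpha_0$. We have $c(gsg^{-1})=g\,c(s)$ for $s\in S$ and $g\in N_\Gamma(S)$, so $c|_S$ is $B$-invariant. These restrictions form a subgroup of order $|H^1(\Gamma,M)|$. The number to be bounded is thus at most
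\[|\Hom(N,M)^B|\,|\Hom(S,M)^B|\,/\,|H^1(\Gamma,M)|.\]
Since $[P]\cong[N]\oplus[S]$, this gives ii).
\end{proof}

\section{Splitting the count along a chief series}

We use the following form of Kraft's inequality. Suppose that each member of a set is determined by a finite sequence of choices, each made from a finite list that depends only on the earlier choices. The \emph{cost} of the sequence is the product of the lengths of the lists used. If every member has a sequence of cost at most $X$, then the set has at most $X$ members. Indeed, when the choices are made uniformly at random, each member is obtained with probability at least $1/X$. Note that the lists must depend only on earlier choices, but our estimates for their lengths may depend on the final object.

Let $G$ be a group counted by $\NP$. Fix a chief series $G=N_0>N_1>\dots>N_l=1$, and put
\[G_i=G/N_i,\qquad M_i=N_{i-1}/N_i.\]
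We call the $M_i$ \emph{layers}. Fix $D=D(G)$, Sylow subgroups $S_p$, and subgroups $D_p$ as in Lemma \ref{lem_Dp}. Choose isomorphisms $P_p\to S_p$ so that the image of $D_p$ in $\Aut P_p$ contains a member $B_p$ of the list of Lemma \ref{lem_B} that satisfies the inequality of that lemma. These isomorphisms give a marking of every $G_i$.

We describe $G$ as follows. Step $0$ chooses the groups $B_p$ and the sequence of orders $|M_i|$. An integer $x$ has at most $x^2$ ordered factorizations, so this step costs $n^{O(\sqrt\mu)}$. Step $i\geq 1$ starts from $\Gamma=G_{i-1}$, known up to isomorphism together with its chief series and its marking, and chooses the marked extension $G_i$.

Put $R_{p,i}=(S_p\cap N_{i-1})/(S_p\cap N_i)$, and
\[h_{p,i}=\dim\Hom_{D_p}([P_p],[R_{p,i}]),\qquad h'_{p,i}=\dim\Hom_{B_p}([P_p],[R_{p,i}]).\]
Then $h'_{p,i}\ge h_{p,i}$. Since $[P_p]\cong\bigoplus_i[R_{p,i}]$, Lemma \ref{lem_B} gives
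\begin{equation}\label{eq_hh}
\sum_i(h'_{p,i}-h_{p,i})\le\mu_p\sqrt\mu.
\end{equation}

\begin{defi}\label{def_new}
The pair $(p,i)$ is \emph{new} in either of the following cases.
\begin{enumerate}[a)]
\item $M_i$ is a coprime semilinear module of order $p^k$, and each of its simple $D$-constituents has dimension greater than $k/\sqrt\mu$ and does not occur in any earlier layer of $p$-power order.
\item $M_i\cong T^m$ is non-abelian, $|M_i|\le2^{\sqrt\mu}$, and $T$ has non-trivial cyclic Sylow $p$-subgroups.
\end{enumerate}
We put
\[\eta_i=\prod_p p^{h'_{p,i}-h_{p,i}}\prod_{p:\ (p,i)\text{ new}}p^{h_{p,i}}.\]
\end{defi}

\begin{lem}\label{lem_eta}
We have $\prod_i\eta_i\le n^{3\sqrt\mu}$.
\end{lem}

\begin{proof}
Fix $p$. By Lemma \ref{lem_Dp} i), $D$ and $D_p$ induce the same group on the sum of the coprime layers of $p$-power order. So the $D_p$-modules $[R_{p,i}]$ of case a) have multiplicities at most $\sqrt\mu$, and no two share a constituent.

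The same holds for those of case b). They have dimension at most $\sqrt\mu$. Moreover, by Lemma \ref{lem_Dp} ii), an element of $D_p\cap N_{i-1}$ acts on $[R_{p,i}]$ as a scalar other than $1$, while it acts trivially on $[R_{p,j}]$ for $j<i$.

By \eqref{eq_schur}, the sum of the $h_{p,i}$ over the new pairs is at most $2\mu_p\sqrt\mu$. Now add \eqref{eq_hh}.
\end{proof}

\subsection{The cost of a non-abelian layer}

\begin{prop}\label{prop_nonabelian}
If $M_i\cong T^m$ is non-abelian, step $i$ costs at most
\[|M_i|^{\mu+O(L)}\,\eta_i\,(\log_2n)^{2m}.\]
\end{prop}

\begin{proof}
Write $M=M_i$. Choosing $T$ and $m$ costs $|M|^{O(1)}$. As $M$ has trivial centre, the extension is determined by the homomorphism
\[\Gamma\to\Out M=\Out T\wr\mathrm{Sym}(m)\]
up to conjugacy. This homomorphism is transitive on the $m$ factors. So it is determined by a subgroup $H\le\Gamma$ of index $m$ and a homomorphism $H\to\Out T$.

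We reach $H$ by a chain of at most $m$ subgroups, each maximal in the previous one. There are at most $m^2$ sequences of indices. By (R3) and (R4), there are at most $(\log_2n)^{2m}m^{\mu+O(1)}$ choices for $H$, and then at most $|\Out T|^{\mu+1}$ homomorphisms. The extension therefore costs at most
\begin{equation}\label{eq_outer}
(\log_2n)^{2m}\,|M|^{O(1)}\,(m|\Out T|)^\mu.
\end{equation}

For each $p$ there are at most $|R_{p,i}|^\mu$ lifts, since $P_p$ can be generated by $\mu$ elements. So the marking costs at most $|M|^\mu$. If $|M|>2^{\sqrt\mu}$, then (R5) gives
\[(m|\Out T|)^\mu\le(\log_2|M|)^\mu\le|M|^{O(L)},\]
and we are done.

Suppose that $|M|\le2^{\sqrt\mu}$, and let $(p,i)$ be new. Then $R\cong R_{p,i}$ is abelian. The lift coming from $G$ is compatible with the action $\beta$ of $B_p$ on $R$, because $B_p$ is induced by elements of $G$. We first choose $\beta$. Since $|\Aut R|\le|R|^{\sqrt\mu}$, this costs $|R|^{O(L)}$.

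By Lemma \ref{lem_lifts}, at most $|Z^1(P_p,R)^{B_p}|$ classes of lifts remain. Filter $R$ by $(P_p\rtimes B_p)$-submodules whose factors are elementary abelian with trivial $P_p$-action. This shows that the last number is at most $p^{h'_{p,i}}$.

The whole marking thus costs at most $|M|^{O(L)}\eta_i\,(|M|/\Pi(T)^m)^\mu$. By Lemma \ref{lem_simple} and its proof, $\Pi(T)\geq 2$ and $\Pi(T)^m\ge m\,\Pi(T)\ge m|\Out T|$. Multiplying by \eqref{eq_outer} completes the proof.
\end{proof}

\subsection{The cost of an abelian layer}

For a prime $q$, let $\nu_q$ be the maximum of $\dim H^1(G,X)$ over the $G$-modules $X$ of order $q$, and put $x_q=\nu_q/\mu$. Restriction to a Sylow $q$-subgroup shows that $\nu_q\le\mu_q$, so $0\le x_q\le1$.

Let $M_i$ be semilinear of order $p^k$, and write $p^k-1=\prod_qq^{a_q}$. The Sylow $q$-subgroup $E^*_q$ of $E^*$ has $a_q$ composition factors of order $q$, and inflation from $\Gamma$ to $G$ is injective on $H^1$. Hence
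\begin{equation}\label{eq_H1}
|H^1(\Gamma,E_q^*)|\le q^{\mu a_qx_q}.
\end{equation}
For odd $q$ we also have
\begin{equation}\label{eq_H1bis}
|H^1(\Gamma,E_q^*)|\le q^{\mu+a_q}.
\end{equation}
Indeed, a Sylow $q$-subgroup of $\Gamma$ acts on $E_q^*$ through a cyclic group. A cocycle on it is determined by its restriction to the kernel of this action, which is a homomorphism, and by one further value.

Define the \emph{excess} of the layer by
\[
\varepsilon_i=\begin{cases}
\displaystyle\sum_{q\mid p^k-1}a_qx_q\log q-\Big(k-\frac kp\Big)\log p&\text{if }p\mid e,\\[4mm]
\displaystyle\sum_{q\,\mid\,|A_1|}\min(1,a_qx_q)\log q-\Big(k-\frac ke\Big)\log p&\text{if }p\nmid e\text{ and }(p,i)\text{ is not new.}
\end{cases}
\]
For all other layers put $\varepsilon_i=0$. Finally, put $\sigma_i=|H^1(G_{i-1},M_i)|$ if $|M_i|$ is prime, and $\sigma_i=1$ otherwise.

\begin{prop}\label{prop_abelian}
If $M_i$ is abelian, step $i$ costs at most
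\[|M_i|^{\mu+O(L)}\,\eta_i\,\exp(\mu\varepsilon_i)/\sigma_i.\]
\end{prop}

\begin{proof}
Write $M=M_i$ and $|M|=p^k$. Call a factor $|M|^{O(L)}$ negligible. At negligible cost we choose the family of $M$ in Proposition \ref{prop_families}, the case below that applies, and $\theta$ if $M$ is semilinear. We then choose the module, and lastly the marked extension.

\medskip
\emph{Case 1: $M$ is neither coprime nor semilinear.} The module costs at most $p^{f\mu+10k}$. By Lemma \ref{lem_fixed} i) and Proposition \ref{prop_extensions} i), the marked extension costs at most $p^{\mu(k-f)+2k}$.

\medskip
\emph{Case 2: $M$ is semilinear and $p\mid e$.} The module costs at most $|H^1(\Gamma,E^*)|$, which we bound by \eqref{eq_H1}. The group $\bS$ is cyclic. Let $Z_0$ be its subgroup of order $p$. The ratio of two non-zero vectors fixed by $Z_0$ lies in $\F_{p^{k/p}}$, so $\dim M^{Z_0}\le k/p$. By Proposition \ref{prop_extensions} i), the marked extension costs at most $p^{\mu k/p+2k}$.

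\medskip
In the remaining cases $M$ is coprime. This includes all layers of prime order. The lift coming from $G$ is $\beta$-compatible for some $\beta:B_p\to\bG$. By (R2) we have $|\bG|\le|M|^2$, so once the module is known, choosing $\beta$ has negligible cost. By Proposition \ref{prop_extensions} ii), the marked extension then costs at most
\[p^{h'_{p,i}}/\sigma_i=p^{h'_{p,i}-h_{p,i}}\,p^{h_{p,i}}/\sigma_i.\]
It remains to bound $h_{p,i}$ and the cost of the module. Recall that $D$ and $D_p$ induce the same group on $M$, and that the image of $D$ in $\Gamma$ is a conjugate of $D(\Gamma)$.

\medskip
\emph{Case 3: $M$ is coprime and not semilinear.} The module costs at most $p^{f\mu+10k}$. By Lemma \ref{lem_fixed} ii) and \eqref{eq_schur}, $h_{p,i}\le\mu(k-f)$.

\medskip
\emph{Case 4: $(p,i)$ is new.} The module costs at most $p^{k\mu+10k}$, and $p^{h_{p,i}}$ is included in $\eta_i$.

\medskip
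\emph{Case 5: $M$ is coprime and semilinear, and $(p,i)$ is not new.} Then $M$ has a simple $D(\Gamma)$-submodule $W$ that occurs in an earlier layer or has dimension at most $k/\sqrt\mu$. This property does not depend on the conjugate of $D(\Gamma)$ that is used.

The earlier layers are known, and they supply at most $\mu$ candidates for $W$. By Proposition \ref{prop_families} applied to $D(\Gamma)$, there are $p^{O(k\sqrt\mu)}$ candidates of dimension at most $k/\sqrt\mu$. So choosing $W$ has negligible cost.

By Lemma \ref{lem_semilinear} i), the module then costs at most $kp^k|H^1(\Gamma,A_1)|$. Since $|A_1|$ is odd, both \eqref{eq_H1} and \eqref{eq_H1bis} apply to its Sylow subgroups. By Lemma \ref{lem_semilinear} ii) and semisimplicity,
\[h_{p,i}=\dim\Hom_{D_p}(M,[P_p])\le\mu k/e.\]

In each of the five cases, the product of these costs is within the stated bound.
\end{proof}

\section{Control of the excess terms}

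The excess is positive only when some $\nu_q$ is large. In that case the factors $\sigma_i$ are large too. We compare both with
\[\Theta=\sum_{q\text{ odd}}x_q^2\log q.\]

\begin{prop}\label{prop_saving}
We have $\prod_i\sigma_i\ge n^{-1/2}\exp(\mu^2\Theta/2)$.
\end{prop}

\begin{proof}
Fix $q$ and a module $X$ of order $q$ with $\dim H^1(G,X)=\nu_q$. Let $i_0$ be the least index such that $N_{i_0}$ acts trivially on $X$. For $i\ge i_0$ put $d_i=\dim H^1(G_i,X)$.

We have $d_{i_0}=0$. This is clear if $i_0=0$. Otherwise $M_{i_0}$ is a normal abelian $q'$-subgroup of $G_{i_0}$ with no non-zero fixed vector in $X$, and the cohomology vanishes.

For $i>i_0$, inflation and restriction give
\[0\le d_i-d_{i-1}\le\dim\Hom_G(M_i,X).\]
The right side is $1$ if $M_i\cong X$, and $0$ otherwise. So for each $j$ with $0\le j<\nu_q$ there is a layer $M_i\cong X$ with $\sigma_i=q^j$. Hence
\[\prod_i\sigma_i\ge\prod_qq^{\nu_q(\nu_q-1)/2}.\]
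Since $\prod_qq^{\nu_q}\le n$, the result follows.
\end{proof}

\begin{prop}\label{prop_excess}
We have $\sum_i\varepsilon_i\le\mu\Theta/2$.
\end{prop}

\begin{proof}
Let $\xi_p$ be the largest value of $x_q$ over the primes $q\equiv1\pmod p$. All these primes are odd. We shall repeatedly use $2\xi-1\le\xi^2$.

\medskip
\emph{Layers with $p\mid e$ or $p=2$.} We claim that such a layer, of order $p^k$, satisfies
\begin{equation}\label{eq_excess}
\varepsilon_i\le k\,\xi_p^2\,\frac{\log p}{p}.
\end{equation}
If $p=2$ and $2\mid e$, then $\varepsilon_i\le k(\xi_2-\frac12)\log2$, which gives \eqref{eq_excess}.

Suppose that $p$ is odd and $p\mid e$. The numbers $p^{k/p}-1$ and $(p^k-1)/(p^{k/p}-1)$ are coprime. Modulo a prime $q$ dividing the second one, $p^{k/p}$ has order $p$, so $q\equiv1\pmod p$. Therefore
\begin{align*}
\varepsilon_i&\le(1-\xi_p)\log(p^{k/p}-1)+\xi_p\log(p^k-1)-(k-k/p)\log p\\
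&\le k\,\frac{\log p}p\,\big(1-(p-1)(1-\xi_p)\big)\le k\,\frac{\log p}p\,(2\xi_p-1).
\end{align*}

For a layer in Case 5, put $\Lambda=(k-k/e)\log p$ and $\delta_p=\log\frac p{p-1}$. Then
\begin{equation}\label{eq_A1}
\log|A_1|\le\log\frac{p^k-1}{p^{k/e}-1}<\Lambda+\delta_p.
\end{equation}
If $e=1$, then $\varepsilon_i=0$. If $e\ge3$, then $k\ge3$ and $\Lambda\ge2\log p$. For $p=2$ the number $e$ is odd, and when $e\ge 3$ we obtain
\[\varepsilon_i\le\xi_2(\Lambda+\log2)-\Lambda\le(2\xi_2-1)\log2.\]
This completes the proof of \eqref{eq_excess}.

For an odd prime $q$,
\[\sum_{p\mid q-1}\frac{\log p}p\le\frac12\log2+\frac13\log\frac{q-1}2\le\frac38\log q.\]
The last inequality is $16(q-1)^8\le q^9$. It holds because the inequality of arithmetic and geometric means gives $q^9\ge9^98^{-8}(q-1)^8$.

For a given $p$, the dimensions $k$ add up to at most $\mu$. So the layers considered so far have total excess at most
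\begin{equation}\label{eq_first}
\mu\sum_p\xi_p^2\,\frac{\log p}p\le\mu\sum_{q\text{ odd}}x_q^2\sum_{p\mid q-1}\frac{\log p}p\le\frac38\,\mu\Theta.
\end{equation}

\medskip
\emph{Layers in Case 5 with $p$ odd and $\varepsilon_i>0$.} If $e$ were even, then $(p^k-1)/(p^{k/e}-1)$ would be even. Its odd divisor $|A_1|$ would satisfy $\log|A_1|<\Lambda+\delta_p-\log2<\Lambda$, which contradicts $\varepsilon_i>0$. So $e\ge3$, $k\ge3$ and $\Lambda\ge2\log p$.

By \eqref{eq_A1} we have $\varepsilon_i<\delta_p$, and also
\[\sum_{q\,\mid\,|A_1|}\big(a_q-\min(1,a_qx_q)\big)\log q<\delta_p<\log3.\]
Hence $a_q=1$ for all $q$ dividing $|A_1|$, and
\[\Theta\ge\sum_{q\,\mid\,|A_1|}(2x_q-1)\log q>2\Lambda-(\Lambda+\delta_p)\ge\log\big(p(p-1)\big)\ge\frac43\log p.\]

Let $p_0$ be the largest prime for which such a layer exists, if there is one. For each $p$ there are at most $\mu/3$ such layers. Since $\big(\frac j{j-1}\big)^2\le\frac j{j-2}$, a telescoping product over the odd integers $j$ with $3\le j\le p_0$ gives $\sum_{3\le p\le p_0}\delta_p\le\frac12\log p_0$. These layers therefore have total excess at most
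\[\frac\mu6\log p_0\le\frac18\,\mu\Theta.\]
Adding \eqref{eq_first} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm_upper}}

Multiply the cost of step $0$ by the costs given in Propositions \ref{prop_nonabelian} and \ref{prop_abelian}. We have $\prod_i|M_i|=n$. Non-abelian simple groups have even order, so the numbers $m$ attached to the non-abelian layers add up to at most $\mu$. The description of $G$ thus costs at most
\[n^{\mu+O(L)}\cdot(\log_2n)^{2\mu}\cdot\prod_i\eta_i\cdot\frac{\exp\big(\mu\sum_i\varepsilon_i\big)}{\prod_i\sigma_i}.\]
Put $y=\log_2n$. As $y\ge\mu$, we have $\mu\log y\le y\log\mu+y$, so the second factor is $n^{O(\log2\mu)}$. The third factor is at most $n^{3\sqrt\mu}$ by Lemma \ref{lem_eta}. The fourth is at most $n^{1/2}$ by Propositions \ref{prop_saving} and \ref{prop_excess}.

Every group counted by $\NP$ therefore has a description of cost at most $n^{\mu+O(L)}$. By Kraft's inequality,
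\[\NP\le n^{\mu+O(\sqrt\mu\log2\mu)}.\]
This proves Theorem \ref{thm_upper}.\qed

\end{document}
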